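\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\RE}{\mathbb R}
\newcommand{\GG}{\mathcal G}
\newcommand{\ve}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title[NLS ground state on a starlike graph]{Ground state for the NLS equation on a starlike graph with potentials: a proof by Fatou's lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the focusing nonlinear Schr\"odinger (NLS) energy on a noncompact metric graph with finitely many edges, with an external potential and $\delta$-interactions at the vertices. Cacciapuoti, Finco and Noja proved that, if the linear problem has a ground state of negative energy, then the NLS energy has a minimizer at every small mass. We prove their theorem by the direct method. At small mass, minimizing sequences are uniformly small. Once a multiple of the mass is added to the energy, the density has an integrable lower bound and Fatou's lemma applies. The proof needs no concentration compactness, Brezis--Lieb lemma, subadditivity inequality or comparison with solitons.
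\end{abstract}

\maketitle

\section{Introduction}
Metric graphs model the propagation of waves in thin branched structures. When some edges are unbounded, mass can escape to infinity, and the existence of states of least energy is not automatic. This paper concerns that question for the focusing NLS equation
\[
i\frac{d}{dt}\Psi=H\Psi-|\Psi|^{2\mu}\Psi
\]
on a \emph{starlike graph} $\GG$, that is, a compact graph with finitely many half-lines attached. The operator $H$ is the Schr\"odinger operator with a real potential $W$ and a $\delta$-interaction of strength $\alpha(v)\in\RE$ at each vertex $v\in V$. Its quadratic form, defined on $H^1(\GG)$, is
\[
E^{lin}[\Psi]=\|\Psi'\|^2+(\Psi,W\Psi)+\sum_{v\in V}\alpha(v)|\Psi(v)|^2 .
\]
The energy and the mass are
\[
E[\Psi]=E^{lin}[\Psi]-\frac1{\mu+1}\|\Psi\|_{2\mu+2}^{2\mu+2},
\qquad M[\Psi]=\|\Psi\|^2,
\]
and a \emph{ground state} is a minimizer of $E$ at fixed mass. We work under the hypotheses of Cacciapuoti, Finco and Noja \cite{CFN}.

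\begin{assumption}\label{a:0}
The graph $\GG$ is connected, it has finitely many vertices and edges, and at least one edge is a half-line.
\end{assumption}
\begin{assumption}\label{a:1}
$W=W_+-W_-$, where $0\leq W_+\in L^1(\GG)+L^\infty(\GG)$ and $0\leq W_-\in L^r(\GG)$ for some $1\leq r\leq 1+1/\mu$.
\end{assumption}
\begin{assumption}\label{a:2}
The number $-E_0:=\inf\sigma(H)$ is negative, and is a simple isolated eigenvalue of $H$.
\end{assumption}

Our purpose is to give a short proof of their main result.

\begin{theorem}[{\cite[Th.~1]{CFN}}]\label{t:main}
Let $0<\mu<2$, let Assumptions \ref{a:0}, \ref{a:1} and \ref{a:2} hold, and set
\[
-\nu=\inf\{E[\Psi]\ :\ \Psi\in H^1(\GG),\ M[\Psi]=m\}.
\]
Then $mE_0<\nu<+\infty$ for every $m>0$. Furthermore, there is $m^*>0$ such that, whenever $0<m<m^*$, some $\hat\Psi\in H^1(\GG)$ satisfies $M[\hat\Psi]=m$ and $E[\hat\Psi]=-\nu$.
\end{theorem}

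Only part of the hypotheses will be used. Any finite $r\geq1$ is allowed in Assumption \ref{a:1}, and the eigenvalue in Assumption \ref{a:2} need be neither simple nor isolated (see also Rem.~\ref{r:weaker}).

Let us recall the earlier proofs. The one in \cite{CFN}, which builds on the case of a star graph \cite{ACFN}, rests on a concentration compactness lemma for graphs. Vanishing, dichotomy and escape along a half-line are excluded in turn, the last by comparing the soliton on the line with a solution bifurcating from the linear ground state. Cacciapuoti \cite{C} removed the bifurcation analysis, reduced Assumption \ref{a:2} to $E_0>0$, included $\mu=2$ and gave an explicit $m^*$, still by concentration compactness. A shorter route is due to Adami, Serra and Tilli \cite{AST}, for $W=0$ and $\alpha=0$. Hofmann \cite{H} developed it into an abstract theory which covers potentials, and Adami, Gallo and Spitzkopf \cite{AGS} used it to reprove the small mass result for continuous, compactly supported, attractive potentials. After extracting a weak limit $\hat\Psi$ from a minimizing sequence $\Psi_n$, this route requires:
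\begin{enumerate}[a)]
\item the splitting $E[\Psi_n]=E[\hat\Psi]+E[\Psi_n-\hat\Psi]+o(1)$, from the Brezis--Lieb lemma \cite{BL};
\item continuity and strict subadditivity of the infimum as a function of the mass, to exclude $0<M[\hat\Psi]<m$;
\item comparison with a minimization problem at infinity, to exclude $\hat\Psi=0$.
\end{enumerate}

Our strategy needs none of these steps, and never examines the remainder $\Psi_n-\hat\Psi$. At fixed mass one may as well minimize $S=E+E_0M$, whose infimum is negative. If the mass is small, every state with $S<0$ is small in $L^\infty$, so the added term $E_0|\Psi|^2$ dominates the focusing term \emph{pointwise}. Fatou's lemma then gives $S[\hat\Psi]\leq\liminf S[\Psi_n]<0$. If $\hat\Psi$ had lost mass, multiplying it by a constant would produce a competitor below the infimum.

The ingredients are classical. The last step is the usual one for linear ground states, see \cite[Th.~11.5]{LL}. Domination of a nonlinearity by the linear term at small amplitude is a familiar source of compactness at fixed frequency, for instance in \cite{BeL} and in the penalization method of \cite{dPF}. Bounds in $L^\infty$ for minimizing sequences on graphs appear in \cite{AST,AGS}. What we add, and have not seen elsewhere, is the observation that such a bound makes $S$ lower semicontinuous, so that the linear argument proves Th.~\ref{t:main}.

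The paper is organized as follows. Section \ref{s:prel} fixes the notation and records two elementary inequalities. Section \ref{s:lsc} contains the semicontinuity lemma. In Section \ref{s:main} we prove Th.~\ref{t:main}, and then add three remarks on which the proof does not depend.

\section{Preliminaries}\label{s:prel}

\subsection{Quantum graphs}
Each edge $e$ is a copy of an interval $I_e=[0,L_e]$ or $I_e=[0,\infty)$, and a function $\Psi$ on $\GG$ is a family of functions $\psi_e:I_e\to\mathbb C$. Derivatives and integrals are taken edge by edge. We write $\|\cdot\|_p$ for the norm of $L^p(\GG)$, omitting the index when $p=2$. The Hilbert space $H^1(\GG)$ consists of the continuous functions on $\GG$ with $\psi_e\in H^1(I_e)$ for all $e$, and its squared norm is $\|\Psi'\|^2+\|\Psi\|^2$.

\subsection{Gagliardo--Nirenberg inequality on graphs}
We need only the standard bound (see, e.g., \cite{AST})
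\begin{equation}\label{e:gn}
\|\Psi\|_\infty^2\leq2\|\Psi\|\,\|\Psi'\|,\qquad \Psi\in H^1(\GG).
\end{equation}
To prove it, note that by Assumption \ref{a:0} every $x\in\GG$ is the origin of a path of infinite length without self-intersections. In the arclength parameter, the restriction of $\Psi$ to this path is a function $f\in H^1(0,\infty)$, and
\[
|\Psi(x)|^2=-2\Re\int_0^\infty\bar ff'\leq2\|\Psi\|\,\|\Psi'\|.
\]
By \eqref{e:gn}, evaluation at a point is a bounded linear functional on $H^1(\GG)$. Hence \emph{weak convergence in $H^1(\GG)$ implies convergence at every point of $\GG$}.

\subsection{Potential and linear ground state}
Let $U:=\max\{W_--E_0/2,\,0\}$. Since $U\leq W_-$, and $U$ vanishes where $W_-\leq E_0/2$, we have $U\leq(2/E_0)^{r-1}W_-^r$. Therefore
\begin{equation}\label{e:U}
U\in L^1(\GG),\qquad W\geq-U-E_0/2 .
\end{equation}
As $0\leq W_--U\leq E_0/2$, we also have $W\in L^1(\GG)+L^\infty(\GG)$, so by \eqref{e:gn} every term of $E$ is finite on $H^1(\GG)$.

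We denote by $\Phi_0\in H^1(\GG)$ a normalized eigenfunction given by Assumption \ref{a:2}, so that $\|\Phi_0\|=1$ and $E^{lin}[\Phi_0]=-E_0$.

\section{Semicontinuity lemma}\label{s:lsc}
Define $\kappa:=(E_0/2)^{1/\mu}$ and
\begin{equation}\label{e:S}
S[\Psi]:=E[\Psi]+E_0M[\Psi]=\|\Psi'\|^2+\sum_{v\in V}\alpha(v)|\Psi(v)|^2+\int_\GG F_\Psi ,
\end{equation}
where, by \eqref{e:U},
\begin{equation}\label{e:F}
F_\Psi:=\Big(W+E_0-\frac{|\Psi|^{2\mu}}{\mu+1}\Big)|\Psi|^2
\geq\big(\kappa^\mu-|\Psi|^{2\mu}\big)|\Psi|^2-U|\Psi|^2 .
\end{equation}

\begin{lemma}\label{l:lsc}
If $\Psi_n\rightharpoonup\Psi$ weakly in $H^1(\GG)$ and $\|\Psi_n\|_\infty^2\leq\kappa$ for all $n$, then
\[
S[\Psi]\leq\liminf_{n\to\infty}S[\Psi_n].
\]
\end{lemma}
\begin{proof}
The term $\|\Psi'\|^2$ in \eqref{e:S} is weakly lower semicontinuous. Since $\Psi_n\to\Psi$ pointwise, the vertex terms converge and $F_{\Psi_n}\to F_\Psi$ almost everywhere. By \eqref{e:F}, $F_{\Psi_n}\geq-\kappa U$, and $U$ is integrable. Fatou's lemma gives $\int_\GG F_\Psi\leq\liminf\int_\GG F_{\Psi_n}$.
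\end{proof}

\section{Main theorem}\label{s:main}
\begin{proof}[Proof of Theorem \ref{t:main}]
Let $s:=mE_0-\nu$ be the infimum of $S$ at mass $m$. The first claim is that $-\infty<s<0$. The upper bound follows from
\[
s\leq S[\sqrt m\,\Phi_0]=-\frac{m^{\mu+1}}{\mu+1}\|\Phi_0\|_{2\mu+2}^{2\mu+2}<0 .
\]
For the lower bound, let $M[\Psi]=m$ and put $y:=2\sqrt m\,\|\Psi'\|$, so that $\|\Psi\|_\infty^2\leq y$ by \eqref{e:gn}. With $A:=\|U\|_1+\sum_{v\in V}|\alpha(v)|$, Eqs.~\eqref{e:S} and \eqref{e:F} give
\begin{equation}\label{e:low}
S[\Psi]\geq g_m(y):=\frac{y^2}{4m}-Ay-my^\mu .
\end{equation}
Since $\mu<2$, the function $g_m$ is bounded below on $[0,\infty)$, and so $s>-\infty$.

The constants $A$ and $\kappa$ do not depend on $m$, so $g_m(\kappa)\to+\infty$ as $m\to0$. Choose $m^*>0$ such that $g_m(\kappa)>0$ for $0<m<m^*$, and fix such a mass. As $g_m(y)/y^2$ is increasing in $y$, we have $g_m>0$ on $[\kappa,\infty)$. Thus \eqref{e:low} shows that
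\begin{equation}\label{e:small}
M[\Psi]=m,\quad S[\Psi]<0\qquad\Longrightarrow\qquad
\|\Psi\|_\infty^2\leq2\sqrt m\,\|\Psi'\|<\kappa .
\end{equation}

Take $\Psi_n$ with $M[\Psi_n]=m$, $S[\Psi_n]<0$ and $S[\Psi_n]\to s$. By \eqref{e:small} the sequence is bounded in $H^1(\GG)$, so a subsequence converges weakly to some $\hat\Psi$, and $M[\hat\Psi]\leq m$. Again by \eqref{e:small}, Lem.~\ref{l:lsc} applies and gives
\[
S[\hat\Psi]\leq s<0 .
\]
In particular $\hat\Psi\neq0$. Let $t:=\sqrt m/\|\hat\Psi\|\geq1$. Since $t\hat\Psi$ has mass $m$ and $t^{2\mu+2}\geq t^2$,
\[
s\leq S[t\hat\Psi]\leq t^2S[\hat\Psi]\leq t^2s .
\]
Because $s<0$, this forces $t=1$ and $S[\hat\Psi]=s$. That is, $M[\hat\Psi]=m$ and $E[\hat\Psi]=-\nu$.
\end{proof}

\begin{remark}[Compactness of minimizing sequences]
The subsequence above converges strongly in $H^1(\GG)$. Indeed, $M[\hat\Psi]=m$ gives convergence in $L^2$, hence in $L^\infty$ by \eqref{e:gn}. The potential, vertex and nonlinear terms of $E$ therefore converge, and $E[\Psi_n]\to E[\hat\Psi]$ yields $\|\Psi_n'\|\to\|\hat\Psi'\|$. So for $m<m^*$ every minimizing sequence is relatively compact. This is the variational input of the orbital stability argument of Cazenave and Lions \cite{CL}, invoked in \cite{CFN}.
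\end{remark}

\begin{remark}[Weaker hypotheses]\label{r:weaker}
Existence at small mass needs only $E_0>0$ and $0<\mu\leq2$, as was shown in \cite{C}. To obtain this here, replace $E_0$ by a fixed $\omega\in(0,E_0)$ in the definitions of $U$, $\kappa$, $S$ and $F_\Psi$. The infimum of $S$ then satisfies $s\leq m(\omega-E_0)<0$ simply because $E\leq E^{lin}$. The implication \eqref{e:small} holds also for $\mu=2$, and together with \eqref{e:low} it gives $s\geq-A\kappa-m\kappa^\mu$ for $m<m^*$. The rest of the proof is unchanged.
\end{remark}

\begin{remark}[Size of the threshold]
The proof allows $m^*$ to be the positive root of $4\kappa^\mu m^2+4A\kappa m=\kappa^2$. This value is not optimized, and the threshold of \cite{C} can be recovered with one more estimate. Let $0<\mu<2$ and $\beta:=2\mu/(2-\mu)$. Let $E_\RE$ be the energy on the line with $W=0$ and $\alpha=0$, and let $-\gamma_\mu\in(-\infty,0)$ be its infimum at unit mass. By scaling,
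\begin{equation}\label{e:line}
E_\RE[f]\geq-\gamma_\mu\|f\|^{2+2\beta},\qquad f\in H^1(\RE).
\end{equation}
We show that a ground state exists whenever $\nu>\gamma_\mu m^{1+\beta}$, which is the criterion of \cite{AST,C}. Since $\nu>mE_0$, it covers all $m\leq(E_0/\gamma_\mu)^{1/\beta}$.

Choose $\ve>0$ with $\omega:=\gamma_\mu(m+\ve)^\beta+\ve<\nu/m$, so that $S_\omega:=E+\omega M$ has negative infimum at mass $m$. By \eqref{e:low} a minimizing sequence is bounded in $H^1(\GG)$, so we may assume $\Psi_n\rightharpoonup\hat\Psi$ and $\|\Psi_n\|_\infty^2\leq C$. In view of the last step of the proof of Th.~\ref{t:main}, it suffices to check that $S_\omega[\hat\Psi]\leq\liminf S_\omega[\Psi_n]$.

Let $\GG_R$ be the compact graph obtained by cutting each half-line at $x=R$, and let $S^R_\omega$ be $S_\omega$ with the integrals restricted to $\GG_R$. There the densities are bounded below by the integrable function $-C(W_-+C^\mu)$. Hence $S_\omega^R[\hat\Psi]\leq\liminf S_\omega^R[\Psi_n]$, as in Lem.~\ref{l:lsc}.

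Take $R$ so large that $|\hat\psi_e(R)|^2<\ve$ on every half-line $e$. Given such an $e$, let $f\in H^1(\RE)$ equal $(\Psi_n)_e$ on $[R,\infty)$, vanish on $(-\infty,R-1]$, and be affine in between. For large $n$ we have $\|f\|^2\leq m+\ve$, so $E_\RE[f]+(\omega-\ve)\|f\|^2\geq0$ by \eqref{e:line}. The interval $[R-1,R]$ contributes at most $(1+\omega)|f(R)|^2$ to this expression. Moreover $W\geq-U_\ve-\ve$, where $U_\ve:=\max\{W_--\ve,0\}$ is integrable as in \eqref{e:U}. Summing over the half-lines $e$, we get
\[
S_\omega[\Psi_n]\geq S_\omega^R[\Psi_n]-(1+\omega)\sum_e|(\Psi_n)_e(R)|^2-C\int_{\GG\setminus\GG_R}U_\ve .
\]
The claim follows on letting $n\to\infty$ and then $R\to\infty$, because $\hat\psi_e(R)\to0$ and $S_\omega^R[\hat\Psi]\to S_\omega[\hat\Psi]$.
\end{remark}

\end{document}
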